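\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Recurrence of excited random walks in stationary environments\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every stationary ergodic environment on $\Z^d$ with boundedly many cookies per site and zero mean total drift can be altered on a set of arbitrarily small density so that the excited random walk becomes recurrent. In particular, in every dimension $d\ge3$, P\'olya's theorem fails for some mixing environment with at most one arbitrarily weak cookie per site. The range can have exponent $d/(d+1)$, the least that any bounded environment allows. We also prove a zero-one law for recurrence in all dimensions.
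\end{abstract}

\section{Introduction}

An excited random walk is a simple random walk whose step distribution is changed on its first few visits to each site. The model goes back to Benjamini and Wilson \cite{BW}, and the version with random stacks of ``cookies'' to Zerner \cite{Z05}. The survey of Kosygina and Zerner \cite{KZ} gives the background.

Throughout, $d\ge2$ and $\cE$ is the set of the $2d$ unit vectors of $\Z^d$. A \emph{cookie environment} $\omega$ specifies a probability measure $\omega(z,i,\cdot)$ on $\cE$ for each $z\in\Z^d$ and $i\ge1$. The sequence $\omega(z)=(\omega(z,i,\cdot))_{i\ge1}$ is the \emph{stack} at $z$. Under the quenched law $P_{\omega,x}$ the walk starts at $X_0=x$ and moves according to
\[
P_{\omega,x}(X_{n+1}=X_n+e\mid X_0,\dots,X_n)=\omega(X_n,V_n(X_n),e),
\qquad V_n(z)=\#\{0\le j\le n:X_j=z\}.
\]
A random environment is \emph{stationary ergodic} if its law is invariant and ergodic under the shifts of $\Z^d$. In such an environment, the walk started at $0$ is \emph{recurrent} if it almost surely visits every site infinitely often, and \emph{transient} if $|X_n|\to\infty$ almost surely.

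Let $M\ge1$. We say that $\omega$ has \emph{at most $M$ cookies} if $\omega(z,i,e)=1/(2d)$ whenever $i>M$. The total drift stored at $z$, and its mean, are then
\[
D(z)=\sum_{i\ge1}\sum_{e\in\cE}\omega(z,i,e)\,e,\qquad \delta=\E D(0).
\]

Kosygina and Zerner point out how little is known about recurrence and transience when $d\ge2$, even for boundedly many cookies \cite[Sections 1.3 and 3]{KZ}. A basic question in this direction is whether P\'olya's theorem survives.

\begin{prob}\label{prob:main}
Let $d\ge3$ and let $\omega$ be stationary ergodic with at most $M$ cookies. Must the walk be transient? Is this true at least when the cookies are rare and weak and the environment is mixing?
\end{prob}

The answer to both questions is no. In fact there are recurrent environments arbitrarily close to any environment with $\delta=0$. Call a stack \emph{$\beta$-weak} if it has at most one cookie and this cookie gives probability at least $(1-\beta)/(2d)$ to each direction.

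\begin{thm}\label{thm:main}
Let $\omega$ be stationary ergodic, with at most $M$ cookies and $\delta=0$. Let $\epsilon,\beta\in(0,1)$. There is an environment $\omega'$, which is a shift-equivariant function of $\omega$ and of an independent i.i.d.\ field, such that:
\begin{enumerate}
\item $\PP(\omega'(0)\ne\omega(0))\le\epsilon$, and every altered stack is $\beta$-weak;
\item $\omega'$ is stationary ergodic, has zero mean total drift, and is mixing if $\omega$ is mixing;
\item the excited random walk in $\omega'$ is recurrent.
\end{enumerate}
\end{thm}

Taking for $\omega$ the environment with no cookies gives the following.

\begin{cor}
For all $d\ge2$ and $\epsilon,\beta\in(0,1)$ there is a stationary mixing environment on $\Z^d$ in which every stack is $\beta$-weak, the sites with a cookie have density at most $\epsilon$, and the walk is recurrent.
\end{cor}

The correlations can be made to decay polynomially (Remark \ref{rem:mixing}). Our construction does need long-range dependence, and we do not settle Problem \ref{prob:main} for i.i.d.\ stacks.

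\subsection{Growth exponents and a zero-one law}

At the level of exponents, a stationary environment can confine the walk as strongly as any deterministic one. Let $R_n$ be the number of sites visited by time $n$, and let $X_n^*=\max_{j\le n}|X_j|$.

\begin{thm}\label{thm:exp}
\begin{enumerate}
\item[(a)] There are $c,C>0$, depending only on $d$ and $M$, such that in every environment with at most $M$ cookies, almost surely for all large $n$,
\[
\max_zV_n(z)\le Cn^{1/(d+1)}\qquad\text{and}\qquad R_n\ge cn^{d/(d+1)}.
\]
\item[(b)] If the stacks of $\omega$ in Theorem \ref{thm:main} are i.i.d.\ (for instance, if there are no cookies), then $\omega'$ can be chosen so that the walk in $\omega'$ almost surely satisfies
\[
V_n(0)=n^{\frac1{d+1}+o(1)},\qquad X^*_n=n^{\frac1{d+1}+o(1)},\qquad R_n=n^{\frac d{d+1}+o(1)}.
\]
\end{enumerate}
\end{thm}

Thus both recurrence and transience occur in every dimension $d\ge3$. The next theorem says that nothing else occurs. Its one dimensional counterpart is \cite[Theorem 3.2]{KZ}.

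\begin{thm}\label{thm:01}
Let $\omega$ be stationary ergodic, with $\sum_i\omega(0,i,e)=\infty$ almost surely for every $e\in\cE$. Then the walk is either recurrent or transient.
\end{thm}

The divergence assumption holds if $\omega$ has at most $M$ cookies or is uniformly elliptic.

\subsection{Previous work}

On $\Z$, recurrence is equivalent to $|\delta|\le1$, under mild ellipticity, for stationary nonnegative cookies \cite{Z05} and for bounded i.i.d.\ stacks \cite{KZ08}. For $d\ge2$, Zerner \cite{Z06} proved directional transience for i.i.d.\ uniformly elliptic stacks whose cookies all have nonnegative drift in a direction in which $\delta$ is positive. Transience of balanced excited walks in dimensions three and higher was proved in \cite{BKS,PSS,PQ,Q2}.

Recurrent self-interacting walks in high dimensions have been obtained from rules that refer to the position of the origin, as in Peres, Popov and Sousi \cite{PPS}. The example closest to ours is Kozma's walk excited to the centre \cite{K}, in which every site has one cookie pushing towards the origin. Shape theorems for such walks were recently proved by Nguyen \cite{N}, Singh \cite{S}, and Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS}. Bou-Rabee and Peres \cite{BP} proved a lower bound with exponent $d/(d+1)$ for the range of once-reinforced random walk, and Theorem \ref{thm:exp}(a) is an analogue for cookies.

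If infinitely many cookies are allowed, the model contains random walk in random environment, which can be held by the wells of a random potential \cite{D}. Stationary counterexamples built on many scales are also familiar in that setting \cite{ZM,BZZ}. With boundedly many cookies the walk destroys every trap that it uses, so these constructions do not carry over.

We use excitation to the centre, but only inside thin spherical shells. Stationarity forces the ball enclosed by a shell to contain many smaller shells, as well as the original cookies, and we have no description of the walk in such a medium. The main point of the proof is that none is needed. By the least action principle we may use up all the enclosed cookies in advance, and then only their total drifts matter.

\subsection{Structure of the paper}

Section \ref{sec:prelim} introduces arrow environments, the least action principle and a linear identity for odometers. In Section \ref{sec:general} these tools give Theorems \ref{thm:01} and \ref{thm:exp}(a). Section \ref{sec:main} begins with a proposition about a single shell, deduces Theorems \ref{thm:main} and \ref{thm:exp}(b) from it, and then proves it. A standard martingale bound is proved in the Appendix.

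\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, and $B_r=\{z\in\Z^d:|z|\le r\}$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,M,\beta$. For $\varphi:\Z^d\to\R$ let
\[
\nabla_e\varphi(z)=\varphi(z+e)-\varphi(z),\qquad
|\nabla\varphi|(z)=\max_{e\in\cE}|\nabla_e\varphi(z)|,\qquad
\Delta\varphi=\frac1{2d}\sum_{e\in\cE}\nabla_e\varphi .
\]

\subsection{Arrow environments}

Given $\omega$, let $a(z,i)\in\cE$, for $z\in\Z^d$ and $i\ge1$, be independent with laws $\omega(z,i,\cdot)$. The walk that takes the step $a(z,i)$ on its $i$-th visit to $z$ has the quenched law. In this way one \emph{arrow environment} $a$ defines the walks from all starting points \cite{HS}.

If $\omega$ is stationary ergodic, then so is $a$. Indeed, $a$ is an equivariant function of $\omega$ and an independent i.i.d.\ field, and the product of an ergodic system with a mixing one is ergodic. For $d=1$ this is \cite[Lemma 2.1]{ABO}.

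Call $a$ \emph{non-degenerate} if every direction occurs infinitely often at every site. By the second Borel--Cantelli lemma, this holds almost surely under the assumptions of each of our theorems. In a non-degenerate arrow environment, a walk either tends to infinity or visits every site infinitely often.

\subsection{Odometers and least action}

An \emph{odometer} is a finitely supported function $u:\Z^d\to\{0,1,2,\dots\}$. We think of $u(z)$ as the number of arrows used at $z$. The number of used arrows that enter $z$ is
\[
I_u(z)=\#\{(y,i):1\le i\le u(y),\ y+a(y,i)=z\}.
\]
The following is the form of the least action principle that we need; see \cite{DF,FLP}.

\begin{lem}\label{lem:least}
Let $o\in\Lambda\subset\Z^d$ and $L\ge1$. Let $u$ be an odometer with $u(o)\ge L$ and $I_u\le u$ on $\Lambda$. For the walk started at $o$, let $\tau$ be the minimum of the time of its $L$-th return to $o$ and its exit time from $\Lambda$. Then $\#\{n<\tau:X_n=z\}\le u(z)$ for every $z$.
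\end{lem}

\begin{proof}
Otherwise, let $n<\tau$ be the first time at which the walk is at some site $z$ for the $(u(z)+1)$-st time. Then $z\in\Lambda$, and the first $n$ steps use distinct arrows, all counted by $u$. If $z\ne o$, then $u(z)+1$ of these arrows enter $z$, contradicting $I_u(z)\le u(z)$. If $z=o$, then the walk has returned $u(o)\ge L$ times by time $n$, contradicting $n<\tau$.
\end{proof}

\subsection{The balance identity}

Fix $\omega$ with at most $M$ cookies. To \emph{fire} a site is to reveal its first unused arrow. A \emph{procedure} is an almost surely finite sequence of firings in which the next site, and the decision to stop, are determined by the arrows revealed so far. Let $u(z)$ be the total number of firings at $z$. The first $n$ steps of the walk are an example of a procedure.

Sum $\nabla_{a(z,i)}\varphi(z)$ over all the used arrows, and separate each term into its conditional mean and a martingale increment. This gives
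\begin{equation}\label{eq:balance}
\sum_z\varphi(z)\big(I_u(z)-u(z)\big)=\sum_zu(z)\Delta\varphi(z)+\Xi(\varphi)+Z(\varphi),
\end{equation}
where
\begin{align*}
\Xi(\varphi)&=\sum_z\sum_{i\le u(z)}\sum_{e\in\cE}\Big(\omega(z,i,e)-\frac1{2d}\Big)\nabla_e\varphi(z),\\
Z(\varphi)&=\sum_z\sum_{i\le u(z)}\Big(\nabla_{a(z,i)}\varphi(z)-\sum_{e\in\cE}\omega(z,i,e)\nabla_e\varphi(z)\Big).
\end{align*}
Only indices $i\le M$ contribute to $\Xi$, so
\begin{equation}\label{eq:Xi}
|\Xi(\varphi)|\le2M\sum_{z:\,u(z)>0}|\nabla\varphi|(z).
\end{equation}
The martingale term is controlled by $Q(\varphi)=\sum_zu(z)|\nabla\varphi|(z)^2$.

\begin{lem}\label{lem:mart}
There is an absolute constant $C$ such that for every procedure, every deterministic $\varphi$ and every $y\ge1$, the event $|Z(\varphi)|>Cy(1+Q(\varphi))^{3/5}$ has probability at most $4e^{-y}$.
\end{lem}

The proof is in the Appendix.

\subsection{Test functions}

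Testing an excited walk against the Green function is a standard device; see \cite{Q1} for a recent use. Let $g$ be the Green function of simple random walk if $d\ge3$, and minus its potential kernel if $d=2$. Then $g$ is even and $\Delta g=-\one_{\{0\}}$. By \cite[Theorems 4.3.1 and 4.4.4]{LL},
\[
g(y)=\gamma(|y|)+O(|y|^{-d}),
\]
where $\gamma'(t)=-\kappa t^{1-d}$ for some $\kappa=\kappa(d)>0$, and $\gamma(\infty)=0$ if $d\ge3$. Put $K(y)=-\kappa y/|y|^d$ for $y\neq0$, and $K(0)=0$. Taylor's formula gives
\begin{equation}\label{eq:grad}
\nabla_eg(y)=e\cdot K(y)+O\big((1+|y|)^{-d}\big).
\end{equation}
The asymptotics of $g$, and its positivity when $d\ge3$, also show that for all large $s$,
\begin{equation}\label{eq:sep}
g(y)\ge\gamma(s)\ \text{ if }|y|\le\tfrac34s,\qquad g(y)\le\gamma(s)\ \text{ if }|y|\ge\tfrac43s .
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Define
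\[
g_x(z)=g(z-x),\qquad \varphi_{s,x}(z)=\chi(|z-x|/s)\,\big(g_x(z)-\gamma(s)\big).
\]
Where the cutoff varies, $g_x-\gamma(s)=O(s^{2-d})$ and $|\nabla g_x|=O(s^{1-d})$. So there is $s_*\ge4$ such that for $s\ge s_*$ we have $0\le\varphi_{s,x}\le C\log s$ and
\begin{equation}\label{eq:cut}
|\nabla\varphi_{s,x}|(z)\le\frac{C\,\one_{\{|z-x|\le s\}}}{(1+|z-x|)^{d-1}},\qquad
\Delta\varphi_{s,x}(z)\le-\one_{\{z=x\}}+Cs^{-d}\one_{\{|z-x|\le s\}} .
\end{equation}

Finally, for every $x$ and every $f:\Z^d\to[0,1]$,
\begin{equation}\label{eq:rearr}
\sum_zf(z)(1+|z-x|)^{1-d}\le C\Big(\sum_zf(z)\Big)^{1/d}.
\end{equation}
This is clear if $\sum f\le1$. Otherwise split the sum at distance $(\sum f)^{1/d}$ from $x$.

\section{A zero-one law and a universal bound}\label{sec:general}

The first proof shows that recurrence of an arrow environment does not depend on the starting point. For rotor walks this fact is due to Angel and Holroyd \cite{AH}.

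\begin{proof}[Proof of Theorem \ref{thm:01}]
Suppose that in the arrow environment $a$ the walk from $x$ visits every site infinitely often. Fix $o\in\Z^d$ and $L\ge1$. Stop this walk at a return to $x$ so late that its odometer $u$ satisfies $u(o)\ge L$. The path is closed, so $I_u=u$. By Lemma \ref{lem:least} with $\Lambda=\Z^d$, the walk from $o$ makes its $L$-th return within $\sum_zu(z)<\infty$ steps. As $L$ is arbitrary, it returns infinitely often.

Hence, within the non-degenerate arrow environments, the event that the walk from $0$ visits every site infinitely often is shift invariant. By ergodicity its probability is $0$ or $1$. On its complement the walk tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(a)]
Let $u=V_{n-1}$ be the odometer of the first $n$ steps, let $u^*=\max u$, and let $s=\lceil n^{1/(d+1)}\rceil$. By \eqref{eq:cut}, $Q(\varphi_{s,x})\le Cu^*\log n$. Apply Lemma \ref{lem:mart} with $y=(\log n)^2$ and use the Borel--Cantelli lemma. Almost surely, for all large $n$ and all $x\in B_n$,
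\[
|Z(\varphi_{s,x})|\le(\log n)^4(u^*)^{3/5}.
\]
The left side of \eqref{eq:balance} is $\varphi_{s,x}(X_n)-\varphi_{s,x}(0)\ge-C\log s$. Also $|\Xi(\varphi_{s,x})|\le Cs$ by \eqref{eq:Xi} and \eqref{eq:cut}. Choosing $x$ with $u(x)=u^*$, we get
\[
u^*\le Cns^{-d}+Cs+(\log n)^4(u^*)^{3/5}.
\]
Thus $u^*\le Cn^{1/(d+1)}$ for large $n$, and $R_n\ge n/u^*\ge cn^{d/(d+1)}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

For $v\in\Z^d\setminus\{0\}$ let $\sigma_v$ be the stack whose only cookie is
\[
e\longmapsto\frac{1-\beta}{2d}+\beta\,\frac{\max(-v\cdot e,0)}{|v|_1}.
\]
It is $\beta$-weak and its total drift is $-\beta v/|v|_1$. We measure the combined effect of the cookies in $B_r$ by
\[
\Phi_r(\omega)=\sup_{x\in\Z^d}\Big|\sum_{z\in B_r}D(z)\cdot K(z-x)\Big| .
\]
Everything rests on the next proposition. It says that a shell of inward cookies holds the walk for a long time, whatever the enclosed cookies are, provided that $\Phi_r$ is small. Note that $w=o(r)$ as soon as $L=o(r)$.

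\begin{prop}\label{prop:wall}
There are $C_0,r_*\ge1$, depending only on $d,M,\beta$, with the following property. Let $r\ge r_*$ and $L\ge r^{2/3}$ be integers such that
\[
w:=C_0(Lr^{d-1})^{1/d}\le r .
\]
Let $\omega$ be a deterministic environment with at most $M$ cookies, such that $\Phi_r(\omega)\le L$ and $\omega(z)=\sigma_z$ for $r<|z|\le r+w$. Then for every $o\in B_r$,
\[
P_{\omega,o}\big(\text{the walk returns to $o$ at least $L$ times before leaving }B_{r+w}\big)\ge1-1/r .
\]
\end{prop}

We first deduce the theorems. The proposition is proved in Section \ref{sec:wall}.

\subsection{Construction of the environment}

\begin{lem}\label{lem:Phi}
Let $\omega$ be stationary ergodic, with at most $M$ cookies and $\delta=0$. Then $\E\Phi_r(\omega)=o(r)$. If moreover any two stacks at distance greater than $b\ge1$ are independent, then for all integers $\ell\ge1$ and $r\ge2$,
\begin{equation}\label{eq:Phi}
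\E\Phi_r(\omega)\le C\big(\ell\log r+r\sqrt{b/\ell}\,\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $x$ and let $f(z)=K(z-x)\one_{B_r}(z)$. We claim that $\sum_z|\nabla_ef(z)|\le C\log r$. An edge inside $B_r$ contributes $O((1+|z-x|)^{-d})$, and there are $O(r^d)$ such edges. An edge with exactly one end in $B_r$ contributes $O((1+|z-x|)^{1-d})$, and for $t\ge1$ there are $O(\min(t,r)^{d-1})$ such edges within distance $t$ of $x$. Summing over dyadic distances gives the claim.

Let $D_\ell(z)$ be the average of $D$ over $z+\{0,\dots,\ell-1\}^d$. By the claim and $|D|\le M$, replacing $D$ by $D_\ell$ changes $\sum_zD(z)\cdot f(z)$ by at most $C\ell\log r$. So by \eqref{eq:rearr},
\[
\Phi_r(\omega)\le C\ell\log r+C\Big(\sum_{z\in B_r}|D_\ell(z)|\Big)^{1/d}.
\]
Jensen's inequality gives $\E\Phi_r\le C\ell\log r+Cr(\E|D_\ell(0)|)^{1/d}$. By the mean ergodic theorem $\E|D_\ell(0)|\to0$ as $\ell\to\infty$, which proves the first assertion. Under the independence assumption $\E|D_\ell(0)|^2\le C(b/\ell)^d$, which proves the second.
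\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\omega_0=\omega$. We construct inductively stationary ergodic environments $\omega_k$ with at most $M$ cookies and zero mean total drift. Given $\omega_{k-1}$, choose integers $r_k\ge r_*$ and $L_k$ such that, with $w_k=C_0(L_kr_k^{d-1})^{1/d}$ and $r_0=1$,
\begin{equation}\label{eq:param}
r_k\ge2^kr_{k-1},\qquad L_k\ge r_k^{2/3},\qquad w_k\le2^{-k}r_k,\qquad \E\Phi_{r_k}(\omega_{k-1})\le2^{-k}L_k .
\end{equation}
By Lemma \ref{lem:Phi}, it is enough to take $L_k=\lfloor(2^kC_0)^{-d}r_k\rfloor$ with $r_k$ large.

The shell $W_k=B_{r_k+w_k}\setminus B_{r_k}$ has at most $C_1w_kr_k^{d-1}$ sites, where $C_1=C_1(d)\ge1$. Let $\Pi_k\subset\Z^d$ contain each site with probability $\epsilon/(C_1r_k^d)$, independently of the other sites and of all that came before. Call the sets $y+W_k$, $y\in\Pi_k$, the \emph{walls of generation $k$}. Define $\omega_k$ as follows.
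\begin{itemize}
\item If $z$ lies in no such wall, then $\omega_k(z)=\omega_{k-1}(z)$.
\item If $z$ lies in exactly one, with centre $y$, then $\omega_k(z)=\sigma_{z-y}$.
\item If $z$ lies in more than one, then $\omega_k$ has no cookies at $z$.
\end{itemize}
This environment is stationary ergodic, being a factor of $\omega_{k-1}$ and an independent i.i.d.\ field. Its mean total drift is zero: the first case contributes zero by independence, and the second by the symmetry $y\mapsto2z-y$.

A given site lies in a wall of generation $k$ with probability at most $\epsilon w_k/r_k\le\epsilon2^{-k}$. So each stack is changed only finitely often, and we let $\omega'=\lim_k\omega_k$. Assertions 1 and 2 follow, since $\omega'$ is a factor of $\omega$ and the i.i.d.\ field $\big((\one_{\Pi_k}(z))_{k\ge1}\big)_{z\in\Z^d}$.

To prove recurrence, consider three events.
\begin{itemize}
\item $E_k$: the set $\Pi_k\cap B_{5r_k}$ consists of a single point $y_k$, and $|y_k|\le r_k$.
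\item $F_k$: some wall of a generation $j>k$ meets $B_{3r_k}$.
\item $G_k$: the event $E_k$ occurs and $\Phi_{r_k}\big(\omega_{k-1}(y_k+\cdot)\big)>L_k$.
\end{itemize}
The events $E_k$ are independent, with probabilities bounded below by a positive constant depending on $\epsilon$ and $d$. Counting the possible centres of a wall gives
\[
\PP(F_k)\le C\sum_{j>k}\frac{w_j+r_k}{r_j}\le C2^{-k}.
\]
Since $\omega_{k-1}$ is stationary and independent of $\Pi_k$, Markov's inequality and \eqref{eq:param} give $\PP(G_k)\le2^{-k}$. Call $k$ \emph{good} if $E_k$ occurs and neither $F_k$ nor $G_k$ does. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:gaps}
\text{for every large $k$ there is a good index in }[k,k+\sqrt k\,].
\end{equation}

Let $k$ be good. The ball $y_k+B_{r_k+w_k}$ is contained in $B_{3r_k}$, and the only wall of generation at least $k$ that meets it is $y_k+W_k$. So $\omega'$ agrees with $\omega_{k-1}$ on $y_k+B_{r_k}$, and $\omega'(z)=\sigma_{z-y_k}$ on $y_k+W_k$. Proposition \ref{prop:wall}, translated by $y_k$, therefore applies to the walk from $0$. Since $\sum_k1/r_k<\infty$, we conclude that almost surely, for all large good $k$,
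\begin{equation}\label{eq:returns}
\text{the walk returns to $0$ at least $L_k$ times before leaving }B_{3r_k}.
\end{equation}
As $L_k\to\infty$, the walk visits $0$ infinitely often. By non-degeneracy it visits every site infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(b)]
If $\omega$ is i.i.d., then stacks of $\omega_{k-1}$ at distance greater than $4r_{k-1}$ are independent. Fix a large integer $k_0$. For $k\ge1$ write $m=k+k_0$ and take
\[
r_k=2^{m^3},\qquad L_k=2^{-(d+1)m}r_k .
\]
Apply \eqref{eq:Phi} with $b=4\cdot2^{(m-1)^3}$ and $\ell=2^{m^2+(m-1)^3}$. This gives $\E\Phi_{r_k}(\omega_{k-1})\le C2^{-m^2/2}r_k$. Hence \eqref{eq:param} holds for all $k\ge1$ if $k_0$ is large enough.

For large $n$, let $k$ be the largest good index with $3r_k<X_n^*$, and let $k'$ be the next good index. Then $X_n^*\le3r_{k'}$, and $V_n(0)\ge L_k$ by \eqref{eq:returns}. By \eqref{eq:gaps}, $k'/k\to1$, so $\log L_k/\log r_{k'}\to1$. Thus $V_n(0)\ge(X_n^*)^{1-o(1)}$. On the other hand, part (a) gives
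\[
V_n(0)\le Cn^{1/(d+1)},\qquad cn^{d/(d+1)}\le R_n\le(2X_n^*+1)^d .
\]
Together these inequalities determine all three exponents.
\end{proof}

\begin{rem}\label{rem:mixing}
For i.i.d.\ $\omega$, another choice of scales gives a recurrent environment with polynomially decaying correlations. For $k\ge1$ take $r_k=2^{20\cdot100^{k+k_0}}$ and $L_k=r_k^{3/4}$. For large $k_0$, condition \eqref{eq:param} follows from \eqref{eq:Phi} with $b=4r_k^{1/100}$ and $\ell=r_k^{7/10}$. Now $w_k/r_k=C_0r_k^{-1/(4d)}$. If $4r_k<|z|\le4r_{k+1}$, then $\omega_k(0)$ and $\omega_k(z)$ are independent, and each is changed later with probability $O(r_{k+1}^{-1/(4d)})$. So the joint law of $\omega'(0)$ and $\omega'(z)$ is within $O(|z|^{-1/(4d)})$ of a product measure in total variation.
\end{rem}

\subsection{Confinement by a single wall}\label{sec:wall}

From now on $\omega,r,L,w$ are as in Proposition \ref{prop:wall}, and $r$ is large. In particular $M\le L\le r$. The constant $C_0$ is chosen at the very end, and no other constant depends on it. The event in the proposition does not involve the stacks outside $B_{r+w}$, so we may assume that $\omega(z)=\sigma_z$ for \emph{all} $|z|>r$.

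Let $\Lambda=B_{5r}$. Instead of following the walk, we run the following procedure.
\begin{enumerate}
\item Fire every site of $B_r$ exactly $L$ times.
\item As long as the current odometer $u$ has $I_u(z)>u(z)$ for some $z\in\Lambda$, fire the lexicographically first such site.
\end{enumerate}
The second stage ends almost surely. Indeed, throughout it $I_u-u\ge-L\one_{B_r}$ and $\sum_z(I_u-u)(z)=0$, so $I_u-u\le L|B_r|$ everywhere. If some site were fired infinitely often, then by non-degeneracy the same would be true of its neighbours, and hence of a site outside $\Lambda$. This is impossible.

Let $u$ denote the final odometer, and set
\[
\nu=u-I_u,\qquad A=\{z:|z|>r,\ u(z)>0\}\subset\Lambda .
\]
Then $u\ge L$ on $B_r$ and $\nu\ge0$ on $\Lambda$, so Lemma \ref{lem:least} applies to every $o\in B_r$. Our aim is to show that $A$ has very few points outside $B_{r+w/2}$.

\begin{lem}\label{lem:contact}
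If $\nu(z)>0$, then $z\in B_r$ and $u(z)=L$. Moreover, there is always a site $x_*\in B_r$ with $u(x_*)=L$.
\end{lem}

\begin{proof}
Once a site has been fired in the second stage, it satisfies $I_u\ge u$ from then on. So a site at which $I_u<u$ at some moment of the second stage has until then been fired only in the first stage. Its odometer is positive, so it lies in $B_r$ and its odometer equals $L$. This proves the first assertion. Since $\sum\nu=0$, it also proves the second unless $\nu\equiv0$.

Suppose that $\nu\equiv0$. If the second stage is empty, any site of $B_r$ will do. Otherwise let $x_*$ be the site entered by the last arrow. Just before the last firing $I_u(x_*)=u(x_*)-1$, and the same argument applies.
\end{proof}

We need one more family of test functions. Fix a smooth nondecreasing function $\zeta$ which equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and put
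\[
\psi_{t,s}(z)=\int_0^{|z|}\zeta\Big(\frac{v-t}{s}\Big)\,dv .
\]
Consider the functions $g_x$, $\varphi_{s,x}$ and $\psi_{t,s}$, for $x\in\Lambda$ and integers $s\in[s_*,r]$ and $t\in[r,2r]$. Their number is polynomial in $r$. By Lemma \ref{lem:mart} with $y=(\log r)^2$, with probability at least $1-1/r$ all of them satisfy
\begin{equation}\label{eq:good}
|Z(\varphi)|\le(\log r)^3(1+Q(\varphi))^{3/5}.
\end{equation}
We assume \eqref{eq:good} from here on, and the rest of the argument is deterministic. Write
\[
\rho=(Lr^{d-1})^{1/d}\ge L,\qquad u^*=\max u .
\]

\begin{lem}\label{lem:global}
We have $|A|\le C\rho^d$ and $u^*\le C\rho$.
\end{lem}

\begin{proof}
Let $h(x)=\sum_z\nu(z)g(z-x)$. The identity \eqref{eq:balance} for $g_x$ reads
\begin{equation}\label{eq:rep}
u(x)=h(x)+\Xi(g_x)+Z(g_x).
\end{equation}
Every cookie in $B_r\cup A$ has been used, and no other site has been fired. So by \eqref{eq:grad}, for $x\in\Lambda$,
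\[
\Xi(g_x)=\sum_{z\in B_r\cup A}D(z)\cdot K(z-x)+O(\log r).
\]
The sum over $B_r$ is at most $\Phi_r(\omega)\le L$ in absolute value. Hence
\begin{equation}\label{eq:XiA}
\Big|\Xi(g_x)-\sum_{z\in A}D(z)\cdot K(z-x)\Big|\le2L .
\end{equation}
Also $Q(g_x)\le Cu^*\log r$, so \eqref{eq:good} gives $|Z(g_x)|\le(\log r)^4(u^*)^{3/5}$. By \eqref{eq:rearr}, the quantity $H=\max_{x\in\Lambda}|\Xi(g_x)+Z(g_x)|$ satisfies
\begin{equation}\label{eq:H}
H\le2L+C|A|^{1/d}+(\log r)^4(u^*)^{3/5}.
\end{equation}

We have $\Delta h=-\nu$, and $h$ tends to $0$ at infinity because $\sum\nu=0$. By the maximum principle, either $h\le0$ everywhere or $h$ attains its maximum at a site where $\nu>0$. At such a site $u=L$ by Lemma \ref{lem:contact}, so $h\le L+H$ there by \eqref{eq:rep}. In both cases $h\le L+H$ everywhere, and \eqref{eq:rep} gives
\begin{equation}\label{eq:ustar}
u^*\le L+2H .
\end{equation}
Since $L\le r$ and $|A|\le Cr^d$, the bounds \eqref{eq:H} and \eqref{eq:ustar} imply $u^*\le Cr$. As $L\ge r^{2/3}$, the last term of \eqref{eq:H} is therefore at most $L$. In particular $|Z(g_x)|\le L$ on $\Lambda$.

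Now let $x\in B_r$. The positive part of $\nu$ lies within distance $2r$ of $x$. The negative part has the same mass and lies outside $\Lambda$, at distance more than $4r$ from $x$. So $h(x)\ge0$, by \eqref{eq:sep} with $s=3r$. Next, for $z\in A$,
\[
2z\cdot(z-x)=|z-x|^2+|z|^2-|x|^2\ge|z-x|^2,
\]
and therefore
\[
D(z)\cdot K(z-x)=\beta\kappa\,\frac{z\cdot(z-x)}{|z|_1|z-x|^d}\ge\frac{\beta\kappa}{2|z|_1|z-x|^{d-2}}\ge cr^{1-d}.
\]
Using \eqref{eq:rep} and \eqref{eq:XiA} at the site $x_*$ of Lemma \ref{lem:contact}, we obtain
\[
L=u(x_*)\ge c|A|r^{1-d}-3L .
\]
Thus $|A|\le CLr^{d-1}=C\rho^d$. Substituting this in \eqref{eq:H} and \eqref{eq:ustar} gives $u^*\le C\rho$.
\end{proof}

The set $A$ is now known to be small, but it might still contain a thin channel through the wall. We exclude this by an iteration of De Giorgi type. For $t\ge r$ let
\[
N(t)=\#\{z\in A:|z|>t\},\qquad Y(t)=\max\Big\{N(t)^{1/d},\ \max_{|z|>t}u(z)\Big\}.
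\]

\begin{lem}\label{lem:step}
There is $C_2\ge1$ such that the following holds for all integers $t\in[r,2r]$ and $s\in[s_*,r]$. If $Y(t)\le y$ for some $y\in[1,s]$, then
\[
Y(t+2s)\le C_2\,y\,(y/s)^{1/d}+C_2(\log r)^4y^{9/10}.
\]
\end{lem}

\begin{proof}
Let $U=\sum_{|z|>t}u(z)$, so that $N(t)\le U\le y^{d+1}$. By Lemma \ref{lem:contact}, $\nu\le0$ outside $B_r$. So the left side of \eqref{eq:balance} is nonnegative whenever $\varphi\ge0$ and $\varphi$ vanishes on $B_r$.

Apply this first to $\psi=\psi_{t,s}$. Its discrete gradient vanishes on $B_t$ and is at most $1$ elsewhere, so $Q(\psi)\le U$. As a function on $\R^d$, it has second derivatives bounded by $C/s$, because $s\le r$. Hence for $|z|>t$,
\[
\Delta\psi(z)=O(1/s),\qquad \nabla_e\psi(z)=\zeta\Big(\frac{|z|-t}s\Big)\frac{e\cdot z}{|z|}+O(1/s).
\]
For $z\in A$ we have $D(z)\cdot z/|z|\le-\beta/\sqrt d$. It follows that $\Xi(\psi)\le-cN(t+s)+CU/s$. Now \eqref{eq:balance} and \eqref{eq:good} give
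\[
N(t+s)\le CU/s+C(\log r)^3(1+U)^{3/5}.
\]
Since $U\le y^{d+1}$ and $3(d+1)/(5d)\le9/10$, this implies
\begin{equation}\label{eq:vol}
N(t+s)^{1/d}\le Cy(y/s)^{1/d}+C(\log r)^3y^{9/10}.
\end{equation}

Next let $x\in\Lambda$ with $|x|>t+2s$, and take $\varphi=\varphi_{s,x}$. Both $\varphi$ and its gradient vanish on $B_{t+s}$. By \eqref{eq:Xi}, \eqref{eq:cut} and \eqref{eq:rearr}, we have $|\Xi(\varphi)|\le CN(t+s)^{1/d}$ and $Q(\varphi)\le Cy\log r$. So \eqref{eq:balance}, \eqref{eq:cut} and \eqref{eq:good} give
\[
u(x)\le CUs^{-d}+CN(t+s)^{1/d}+C(\log r)^4y^{3/5}.
\]
Here $Us^{-d}\le y(y/s)^d\le y(y/s)^{1/d}$. Together with \eqref{eq:vol}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
By Lemma \ref{lem:global}, $Y(r)\le C_3\rho$ for a constant $C_3\ge1$. Put $\Gamma=(4C_2)^d$ and $C_0=16\Gamma C_3$, and define
\[
y_j=2^{-j}C_3\rho,\qquad s_j=\lceil\Gamma y_j\rceil,\qquad t_0=r,\qquad t_{j+1}=t_j+2s_j .
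\]
Let $J$ be the first index with $y_J<(\log r)^{50}$. For $j<J$ we have $s_*\le s_j\le2\Gamma y_j\le w\le r$. Therefore
\[
t_J\le r+8\Gamma C_3\rho=r+w/2\le2r .
\]
If $j<J$ and $Y(t_j)\le y_j$, then Lemma \ref{lem:step} gives
\[
Y(t_{j+1})\le\frac{y_j}4+\frac{C_2\,y_j}{\log r}\le y_{j+1}.
\]
By induction $Y(t_J)\le y_J$. So at most $(\log r)^{50d}$ sites outside $B_{r+w/2}$ have $u>0$.

Suppose that the walk from $o\in B_r$, driven by the same arrows, leaves $B_{r+w}$ before its $L$-th return to $o$. On the way it visits at least $w/2-2$ distinct sites of $B_{r+w}\setminus B_{r+w/2}$. By Lemma \ref{lem:least}, $u>0$ at each of them. Since $w\ge r^{2/3}$, this is impossible for large $r$. So the walk makes $L$ returns before leaving $B_{r+w}$ whenever \eqref{eq:good} holds, and this has probability at least $1-1/r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} G.~Amir, N.~Berger and T.~Orenshtein. Zero-one law for directional transience of one dimensional excited random walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:47--57, 2016.

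\bibitem{AH} O.~Angel and A.~E. Holroyd. Recurrent rotor-router configurations. \emph{J. Comb.}, 3:185--194, 2012.

\bibitem{BKS} I.~Benjamini, G.~Kozma and B.~Schapira. A balanced excited random walk. \emph{C. R. Math. Acad. Sci. Paris}, 349:459--462, 2011.

\bibitem{BW} I.~Benjamini and D.~B. Wilson. Excited random walk. \emph{Electron. Commun. Probab.}, 8:86--92, 2003.

\bibitem{BNPS} A.~Bou-Rabee, T.-M. Nguyen, Y.~Peres and A.~Singh. Limit shapes for centrally excited walks. arXiv:2610.10162, 2026.

\bibitem{BP} A.~Bou-Rabee and Y.~Peres. Once-reinforced random walk on $\Z^d$ has range exponent at least $d/(d+1)$. arXiv:2610.00090, 2026.

\bibitem{BZZ} M.~Bramson, O.~Zeitouni and M.~P.~W. Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.}, 34:821--856, 2006.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

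\bibitem{D} R.~Durrett. Multidimensional random walks in random environments with subclassical limiting behavior. \emph{Comm. Math. Phys.}, 104:87--102, 1986.

\bibitem{FLP} A.~Fey, L.~Levine and Y.~Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.}, 138:143--159, 2010.

\bibitem{HS} M.~Holmes and T.~S. Salisbury. A combinatorial result with applications to self-interacting random walks. \emph{J. Combin. Theory Ser. A}, 119:460--475, 2012.

\bibitem{KZ08} E.~Kosygina and M.~P.~W. Zerner. Positively and negatively excited random walks on integers, with branching processes. \emph{Electron. J. Probab.}, 13:1952--1979, 2008.

\bibitem{KZ} E.~Kosygina and M.~P.~W. Zerner. Excited random walks: results, methods, open problems. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:105--157, 2013.

\bibitem{K} G.~Kozma. Problem session. In \emph{Non-classical interacting random walks}, Oberwolfach Rep., 4(2), 2007.

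\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{N} T.-M. Nguyen. Shape theorem for excited random walks on the integer lattice. arXiv:2610.07724, 2026.

\bibitem{PPS} Y.~Peres, S.~Popov and P.~Sousi. On recurrence and transience of self-interacting random walks. \emph{Bull. Braz. Math. Soc.}, 44:841--867, 2013.

\bibitem{PQ} Y.~Peres and S.~Qin. Transience of a balanced excited random walk with vertical motion on return visits. arXiv:2611.41119, 2026.

\bibitem{PSS} Y.~Peres, B.~Schapira and P.~Sousi. Martingale defocusing and transience of a self-interacting random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1009--1022, 2016.

\bibitem{Q1} S.~Qin. Recurrence and range of the balanced excited random walk $M(2,1,2)$. arXiv:2609.30045, 2026.

\bibitem{Q2} S.~Qin. Transience of overlapping balanced excited random walks in dimensions at least three. arXiv:2611.41075, 2026.

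\bibitem{S} A.~Singh. A shape theorem for a radially excited random walk in dimensions $d\ge2$. arXiv:2610.12138, 2026.

\bibitem{Z05} M.~P.~W. Zerner. Multi-excited random walks on integers. \emph{Probab. Theory Related Fields}, 133:98--122, 2005.

\bibitem{Z06} M.~P.~W. Zerner. Recurrence and transience of excited random walks on $\Z^d$ and strips. \emph{Electron. Commun. Probab.}, 11:118--128, 2006.

\bibitem{ZM} M.~P.~W. Zerner and F.~Merkl. A zero-one law for planar random walks in random environment. \emph{Ann. Probab.}, 29:1716--1732, 2001.

\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:mart}}

Let $Z_n$ and $Q_n$ be the values of $Z=Z(\varphi)$ and $Q=Q(\varphi)$ after $n$ firings, held constant once the procedure stops. Suppose that the next arrow to be revealed is $a(z,i)$. Given the past, it has law $\omega(z,i,\cdot)$. So the next increment of $Z_n$ has conditional mean zero and lies in an interval of length $2|\nabla\varphi|(z)$.

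By Hoeffding's lemma, $\exp(\lambda Z_n-\lambda^2Q_n/2)$ is a supermartingale for every real $\lambda$. Fatou's lemma and Markov's inequality then show that, for $\lambda,t>0$, the event $|Z|>\lambda Q/2+t/\lambda$ has probability at most $2e^{-t}$. Take $\lambda=2^{-j}$ and $t=y+j$ for $j=0,1,2,\dots$. With probability at least $1-4e^{-y}$,
\[
|Z|\le2^{-j-1}Q+2^j(y+j)\qquad\text{for all }j\ge0 .
\]
On this event choose $j$ with $\sqrt{1+Q}\le2^j<2\sqrt{1+Q}$. Then
\[
|Z|\le\sqrt{1+Q}\,\big(\tfrac12+2y+2j\big)\le Cy(1+Q)^{3/5},
\]
because $j\le1+\frac12\log_2(1+Q)$ and $y\ge1$. \qed

\end{document}
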